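\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{defn}[thm]{\textbf{Definition}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem*{thmn}{\textbf{Theorem}}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\til{\widetilde}
\def\Qbar{\overline{\mathbb{Q}}}
\def\xbar{\overline{x}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Endoscopic $p$-adic forms via twisting]{Endoscopic \MakeLowercase{\textit{p}}-adic automorphic forms for $\SL_2$ via quadratic twists}
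\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ludwig's theorem that the completed cohomology of $\SL_2$ contains non-classical eigenforms at critical endoscopic points. We approximate a critical CM form by classical eigenforms and observe that their quadratic twists have the same limit.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be an imaginary quadratic field and $p\geq 5$ a prime that splits in $F$. An algebraic Hecke character $\theta$ of $F$ determines an endoscopic $L$-packet $\Pi(\theta)$ of $\SL_2/\Q$. Suppose that this packet is unramified at $p$ and consists of discrete series at infinity. It then defines a point $x$ of critical slope on Emerton's eigenvariety $E(K^p,\mathfrak m)$ of a suitable tame level $K^p$. Write $\cM_{\xbar}$ for the fibre at $x$ of the sheaf of $p$-adic automorphic forms and $\cM^{cl}_{\xbar}$ for its classical part. We prove the following.

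\begin{thmn}[Theorem \ref{mainthm}]
For some tame level $K^p$ one has
\[\cM_{\xbar}/\cM^{cl}_{\xbar}\neq 0.\]
If $\Pi(\theta)$ satisfies Hypothesis $(\star)$ of \cite{ludwig}, this holds for the tame level given by the conductors of the local packets.
\end{thmn}

The second assertion is the main theorem of Ludwig \cite[Theorem 6.5]{ludwig}, who takes $p\geq 7$. Her hypothesis is recalled in Section \ref{sec:main}.

Ludwig compares the dimension of the classical part at $x$ with that at nearby stable points, and concludes by semi-continuity. The comparison needs the multiplicity formula of Labesse and Langlands, multiplicity one for $\SL_2$, and the newform theory of Lansky and Raghuram. To control the local packets in a family she also needs the symmetric square lifting and a Galois pseudorepresentation on the eigenvariety. We keep her use of semi-continuity and need none of these five tools. Apart from Emerton's theory, in which the theorem is formulated, we use classical facts about modular forms and the existence of Coleman families. The latter replaces the study of the geometry of $E(K^p,\mathfrak m)$.

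\textbf{Strategy}: Let $f$ be the CM eigenform of critical slope that underlies $x$. In the completed cohomology of $\GL_2$, impose the Hecke eigenvalues of $f$, but at the inert primes ask only for $T_l^2=0$ in place of $T_l=0$. The resulting space $V(f)$ restricts to eigenvectors for $\SL_2$, because the Hecke operators of $\SL_2$ only involve $T_l^2$. On classical forms $T_l$ is semisimple, so the classical part of $V(f)$ is spanned by the two Eichler--Shimura classes of $f$. It remains to see that $\dim V(f)>2$.

\textbf{Crucial observation}: Write $f$ as a limit of eigenforms $f_n$ of growing weight, and let $\epsilon$ be the quadratic character of $F$. The slope of $f_n$ prevents it from having CM by $F$. So $f_n$ and $f_n\otimes\epsilon$ are different, and they contribute four classes to $V(f_n)$. In the limit, $\dim V(f)\geq 4$.

The closest work after \cite{ludwig} is that of Johansson and Ludwig \cite{JL}. They work with overconvergent cohomology, allow totally real fields, and determine the whole fibre, which we do not. The ideas of restricting from $\GL_2$ to a connected component and of exploiting the twist by $\epsilon$ appear there. Their proof goes through Bella\"iche's $R=T$ and smoothness theorems \cite{bellaiche}, triangulations, and $\mathrm{PGL}_2$-valued pseudorepresentations. Hsu \cite{hsu} shows by Galois deformation theory that the generalized eigenform attached to $f$ has vanishing coefficients at split primes, which matches the shape of $V(f)$. That a family meets its quadratic twist at a dihedral form is familiar from weight one forms with real multiplication \cite{CV}, and that CM points of positive slope are isolated is also well known (see \cite{CIT}). We use no result from these papers about $x$ or $f$. In particular we do not need to know that the eigencurve is smooth at $f$, or that it ramifies there over weight space.

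\textbf{Outline of the paper.} Section \ref{sec:background} collects standard facts on modular forms, and Section \ref{sec:twists} produces the forms $f_n$. Section \ref{sec:emerton} defines the spaces $V(f)$. The theorem is proved in Section \ref{sec:main}.

\section{Background}\label{sec:background}

Fix $F\subset\C$ and an isomorphism $\Qbar_p\cong\C$, and normalize $v_p(p)=1$. Let $-D$ be the discriminant of $F$, and write $p=\fp\overline{\fp}$, where $\fp$ is the prime induced by $F\subset \Qbar_p$.

Let $k\geq 0$, let $N$ be prime to $p$, and let $\omega$ be a Dirichlet character modulo $N$. An \emph{eigenform} in $S_{k+2}(Np,\omega)$ is a form $g=\sum a_m(g)q^m$ with $a_1(g)=1$ which is an eigenvector of $T_l$ for every prime $l$. Here $T_l$ means $U_l$ if $l\mid Np$. Equivalently, $L(g,s)$ has the usual Euler product of level $Np$.

A primitive Hecke character $\psi$ of $F$ of infinity type $(k+1,0)$ gives a newform $f_\psi=\sum_{\mathfrak a}\psi(\mathfrak a)q^{\mathrm N\mathfrak a}$ of weight $k+2$, whose level $N_\psi$ is divisible by $D$. Conversely, a newform of weight $k+2$ with $a_l=0$ for almost all primes $l$ inert in $F$ is some $f_\psi$ \cite[Sections 3 and 4]{ribet}. When $\psi(\fp)$ and $\psi(\overline\fp)$ are non-zero, their valuations are $k+1$ and $0$ respectively.

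The next lemma is the computation of \cite[Proposition 3.64]{shimura}. We include it because we need imprimitive characters.

\begin{lem}\label{twist}
Suppose that $R^2\mid N$ and that $\omega$ is defined modulo $N/R$. For $g\in S_{k+2}(Np,\omega)$ and any Dirichlet character $\chi$ modulo $R$,
\[g\otimes\chi:=\sum_m\chi(m)a_m(g)q^m\in S_{k+2}(Np,\omega\chi^2).\]
\end{lem}
\begin{proof}
Write $\chi(m)=\sum_{u \bmod R}c_ue^{2\pi i mu/R}$ and $n_u=\mat{1}{u/R}{0}{1}$. Then $g\otimes\chi=\sum c_u\, g|n_u$, and $c_u=\chi(d)c_{du}$ for $d$ prime to $R$. For $\gamma=\mat abcd\in\Gamma_0(Np)$, the matrix $n_u\gamma n_{d^2u}^{-1}$ lies in $\Gamma_0(Np)$, and its lower right entry is congruent to $d$ modulo $N/R$. Hence
\[(g\otimes\chi)|\gamma=\omega(d)\sum_u c_u\,g|n_{d^2u}=\omega(d)\chi(d)^2\,g\otimes\chi.\qedhere\]
\end{proof}

Put $k_n=k+(p-1)p^n$. Every eigenform of finite slope lies in a Coleman family, in the following sense.

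\begin{thm}[Coleman]\label{coleman}
Let $g\in S_{k+2}(Np,\omega)$ be an eigenform with $a_p(g)\neq0$. For large $n$ there are eigenforms $g_n\in S_{k_n+2}(Np,\omega)$ such that $a_l(g_n)\to a_l(g)$ in $\Qbar_p$ for every prime $l\nmid N$.
\end{thm}
\begin{proof}
We recall why no bound on the slope is needed. By the construction of the cuspidal eigencurve \cite{coleman97,buzzard}, $g$ defines a point $z$ of a Hecke algebra which is finite and torsion-free, hence free, over the ring of functions on a closed disc in weight space. After extending scalars, choose $h$ in this algebra which vanishes at $z$ and at no other point of the same weight. The norm of $h$ vanishes at that weight, so there are points $z_n$ of weight $k_n+2$ with $h(z_n)\to0$. Any function vanishing at $z$ has a power in the ideal generated by $h$ and a coordinate centred at the weight of $z$. Thus $z_n\to z$. The slope of $z_n$ is eventually constant, hence less than $k_n+1$, and then $z_n$ comes from a classical cuspidal eigenform by \cite{coleman96}.
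\end{proof}

\section{Twists near a critical CM form}\label{sec:twists}

Fix $f_\psi$ of weight $k+2$ with $p\nmid N_\psi$, and let $\omega$ be its character.

\begin{defn}\label{adapted}
A multiple $N$ of $N_\psi$, prime to $p$, is \emph{adapted} to $\psi$ if there is an integer $R$ with the same prime factors as $N$ such that $D\mid R$, $R^2\mid N$, and $\omega$ is defined modulo $N/R$.
\end{defn}

For example, $N_\psi^2$ is adapted, with $R=N_\psi$. Fix an adapted $N$. We view the trivial character $\mathbf 1$ and the quadratic character $\epsilon$ of $F$ as characters modulo $R$. By Lemma \ref{twist}, twisting by either preserves $S_{j+2}(Np,\omega)$ for every $j\geq 0$. It also preserves eigenforms, as one sees from the Euler product. Let $I$ be the set of primes $l\nmid N$ that are inert in $F$. Note that $p\notin I$.

Define
\[f:=\bigl(f_\psi(z)-\psi(\overline\fp)f_\psi(pz)\bigr)\otimes\mathbf 1\in S_{k+2}(Np,\omega).\]
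Its Euler product shows that $f$ is an eigenform, that $a_p(f)=\psi(\fp)$ has valuation $k+1$, and that $a_l(f)=0$ if $l\mid N$ or $l\in I$.

\begin{prop}\label{pairs}
For large $n$ there are eigenforms $f_n\neq f_n'$ in $S_{k_n+2}(Np,\omega)$ such that, for every prime $l$,
\[a_l(f_n)\to a_l(f)\qquad\text{and}\qquad
a_l(f'_n)=\begin{cases}-a_l(f_n)&\text{if } l\in I,\\ \phantom{-}a_l(f_n)&\text{if } l\notin I.\end{cases}\]
\end{prop}
\begin{proof}
Apply Theorem \ref{coleman} to $f$ to get $g_n$, and put $f_n=g_n\otimes\mathbf 1$ and $f'_n=g_n\otimes\epsilon$. The displayed properties are clear. If $f_n=f'_n$, then $a_l(f_n)=0$ for all $l\in I$, so the newform attached to $f_n$ is some $f_{\psi_n}$. For large $n$ the number $a_p(f_n)$ has valuation $k+1$. Being a non-zero $U_p$-eigenvalue, it is an inverse root of the Euler polynomial of $f_{\psi_n}$ at $p$. So it equals $\psi_n(\fp)$ or $\psi_n(\overline\fp)$, and has valuation $k_n+1$ or $0$. This contradicts $0<k+1<k_n+1$.
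\end{proof}

\section{Completed cohomology \`a la Emerton}\label{sec:emerton}

We keep the notation of Section \ref{sec:twists}. Let $\mathbf K^p\subset\GL_2(\widehat\Z^p)$ be the group of matrices with bottom row $(0,1)$ modulo $N$, and put $K^p=K^p(N):=\mathbf K^p\cap\SL_2(\A_f^p)$. Let $\til{\mathbf H}$ and $\til H$ be the completed $H^1$ of the towers
\[\GL_2(\Q)\backslash\GL_2(\A)/\mathbf K_p\mathbf K^p\,\R_{>0}\SO_2(\R)
\quad\text{and}\quad
\SL_2(\Q)\backslash\SL_2(\A)/K_pK^p\SO_2(\R),\]
as the level at $p$ shrinks. They are Banach spaces over a finite extension of $\Q_p$. We extend scalars to $\Qbar_p$ when we take eigenspaces.

Put $U_0=\mat1{\Z_p}01$. A diagonal matrix $t$ at $p$ with $tU_0t^{-1}\subset U_0$ acts on $U_0$-fixed vectors by
\[\pi_tv=[U_0:tU_0t^{-1}]^{-1}\sum_{u\in U_0/tU_0t^{-1}}utv.\]
We use the following foundational results. The first two hold for both groups.

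\begin{thm}[Emerton]\label{emerton}\leavevmode
\begin{enumerate}
\item Let $\delta$ be a continuous character of the diagonal torus. The $\delta$-eigenspace of the locally analytic Jacquet module of completed $H^1$ is the space of locally analytic $U_0$-fixed vectors on which each $\pi_t$ acts by $\delta(t)$.
\item On the rigid space of such characters there is a coherent sheaf, with an action of the Hecke algebra away from $p$, whose fibre at each $\delta$ is Hecke-equivariantly dual to this eigenspace.
\item Let $W$ be an irreducible algebraic representation of $\GL_2$. The locally $W$-algebraic vectors of $\til{\mathbf H}$ are equivariantly isomorphic to $W\otimes H^1(\mathbf K^p,W^\vee)$. The second factor is the direct limit, over the tower, of $H^1$ with coefficients in $W^\vee$.
\end{enumerate}
\end{thm}

For (1) see \cite[Proposition 3.2.12 and Section 3.4]{jacquet}. For (2) see \cite[Theorem 0.5]{jacquet} and \cite[Section 2.3]{interpolation}. For (3) see \cite[Theorem 7.4.2]{localglobal}.

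For $j\geq0$ let $J_j$ be the space of locally analytic $v\in\til{\mathbf H}$ such that
\[\mat ab0d v=d^{-j}v\ \text{ for } \mat ab0d\in\GL_2(\Z_p),\qquad
\mat u00u v=\omega(u)^{-1}v\ \text{ for } u\in\textstyle\prod_{l\mid N}\Z_l^*.\]
It is stable under $T_p:=p\,\pi_{\diag(p,1)}$ and under the double coset operators $T_l$ of $\diag(l,1)\in\GL_2(\Q_l)$ for $l\neq p$. Rational scalars act trivially on $\til{\mathbf H}$. Hence on $J_j$ the scalar $p\in\GL_2(\Q_p)$ acts by $\omega(p)$, and for $l\nmid Np$ the scalar $l\in\GL_2(\Q_l)$ acts by $l^j\omega(l)$. Let $X=\mat0010$ in the Lie algebra at $p$, and let $J_j^{cl}$ be the kernel of $X^{j+1}$ on $J_j$.

\begin{lem}\label{ES}
There is an isomorphism, compatible with every $T_l$,
\[J_j^{cl}\cong\bigcup_{r\geq1}\bigl(M_{j+2}(Np^r,\omega)\oplus S_{j+2}(Np^r,\omega)\bigr).\]
\end{lem}
\begin{proof}
Let $w$ be a highest weight vector of $W=(\Sym^j)^\vee$, so that $\mat ab0dw=d^{-j}w$. A non-zero $v\in J_j$ is a highest weight vector of the same weight. It is killed by $X^{j+1}$ exactly when it generates a copy of $W$ under the Lie algebra, that is, when it is locally $W$-algebraic. By Theorem \ref{emerton}(3), tensoring with $w$ therefore identifies $J_j^{cl}$ with the $\omega$-part of $\varinjlim_rH^1(\Gamma_1(N)\cap\Gamma_0(p^r),\Sym^j)$. The $T_l$ become the usual Hecke operators; for $l=p$ this is because $\mat pb01$ fixes $w$. Now apply the Eichler--Shimura isomorphism \cite[Section 12]{DI}.
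\end{proof}

\begin{defn}
For an eigenform $g\in S_{j+2}(Np,\omega)$ with $a_p(g)\neq 0$, let $V(g)$ be the space of $v\in J_j$ such that
\[T_lv=a_l(g)v\ \text{ for all primes } l\notin I,\qquad T_l^2v=a_l(g)^2v\ \text{ for all } l\in I.\]
\end{defn}

By Theorem \ref{emerton}(1), the conditions at $p$ say precisely that $v$ lies in the $\delta_g$-eigenspace of the Jacquet module, where
\[\delta_g(\diag(p,1))=a_p(g)/p,\qquad\delta_g(\diag(p,p))=\omega(p),\]
and $\delta_g(\diag(a,d))=d^{-j}$ for $a,d\in\Z_p^*$.

\begin{lem}\label{limit}
For $f_n$ as in Proposition \ref{pairs} and large $n$, we have $\dim V(f)\geq\dim V(f_n)$.
\end{lem}
\begin{proof}
The characters $\delta_{f_n}$ converge to $\delta_f$. On an affinoid neighbourhood $\Sp A$ of $\delta_f$, the sheaf of Theorem \ref{emerton}(2) is a finite $A$-module. Present it with $m$ generators, and lift each Hecke operator away from $p$ to an $m\times m$ matrix over $A$. This exhibits $V(f)$ and $V(f_n)$ as the solution spaces in $\Qbar_p^m$ of systems of linear equations. Each coefficient of the system for $f_n$ converges to the corresponding coefficient for $f$. A non-zero minor of size $m-\dim V(f)$ of the system for $f$ thus remains non-zero for $f_n$ when $n$ is large.
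\end{proof}

We now pass to $\SL_2$, with diagonal torus $T\subset\SL_2(\Q_p)$. Its unramified Hecke algebra is generated by the double coset operators $t_l$ of $\diag(l,l^{-1})$, for $l\nmid Np$. On $\GL_2(\Z_l)$-fixed vectors one has the standard relation
\begin{equation}\label{hecke}
t_l=S_l^{-1}T_l^2-(l+1),
\end{equation}
where $S_l$ is the action of the scalar $l\in\GL_2(\Q_l)$. The $L$-packet of $f_\psi$ gives two points of the eigenvariety of tame level $K^p$, one for each $p$-stabilization. The one of critical slope belongs to the $U_p$-eigenvalue $\psi(\fp)$. It is
\[x=(\delta_f|_T,\lambda),\qquad\lambda(t_l)=\frac{a_l(f)^2}{l^k\omega(l)}-(l+1).\]

Let $J(x)\subset\til H$ be the $(\delta_f|_T,\lambda)$-eigenspace of the Jacquet module. It lies in the summand $\til H_{\mathfrak m}$ from which $E(K^p,\mathfrak m)$ is built, as $\mathfrak m$ is the maximal ideal given by the reduction of $\lambda$. Let $J(x)^{cl}$ be the subspace coming from cohomology at finite level with coefficients in $\Sym^k$. Its vectors are locally $\Sym^k$-algebraic, so
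\begin{equation}\label{killed}
X^{k+1}J(x)^{cl}=0.
\end{equation}
By the construction of the sheaf $\cM$ \cite[Section 2.3]{interpolation}, the fibre $\cM_{\xbar}$ is dual to the finite-dimensional space $J(x)$. By definition \cite[Section 5]{ludwig}, $\cM^{cl}_{\xbar}$ is dual to $J(x)^{cl}$. So the assertion $\cM_{\xbar}/\cM^{cl}_{\xbar}\neq0$ means that $J(x)\neq J(x)^{cl}$.\footnote{We follow the notation of \cite{ludwig}. Canonically, $\cM^{cl}_{\xbar}$ is a quotient of $\cM_{\xbar}$.}

The tower for $\SL_2$ is the identity component of the tower for $\GL_2$. Restriction to it is a continuous map $\res:\til{\mathbf H}\to\til H$ which commutes with $\SL_2(\Q_p)$, hence with $X$, and with the $t_l$.

\begin{lem}\label{restriction}
The map $\res$ sends $V(f)$ into $J(x)$, and it is injective on $X^{k+1}J_k$.
\end{lem}
\begin{proof}
The first claim follows from Theorem \ref{emerton}(1) and \eqref{hecke}. For the second, take $\mathbf K_p$ normal in $\GL_2(\Z_p)$. Since $\det\mathbf K^p=(\widehat\Z^p)^*$, the components at level $\mathbf K_p\mathbf K^p$ are indexed by $\Z_p^*/\det\mathbf K_p$. The matrices $\diag(a,1)$ with $a\in\Z_p^*$ permute them transitively. So an eigenvector of these matrices which vanishes on the identity component vanishes on every component. On $X^{k+1}J_k$ they act by the scalar $a^{-k-1}$.
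\end{proof}

\section{Existence of non-classical eigenforms}\label{sec:main}

The heart of the proof is the following count.

\begin{prop}\label{key}
If $N$ is adapted to $\psi$, then $\dim J(x)/J(x)^{cl}\geq2$ at tame level $K^p(N)$.
\end{prop}
\begin{proof}
The forms $f_n$ and $f'_n$ of Proposition \ref{pairs} are linearly independent, and both satisfy the Hecke equations defining $V(f_n)$. Each occurs in both summands of Lemma \ref{ES}. Thus $\dim V(f_n)\geq4$, and Lemma \ref{limit} gives
\[\dim V(f)\geq4.\]

Suppose that $g\in M_{k+2}(Np^r,\omega)$ satisfies the Hecke equations defining $V(f)$. For $l\in I$ we have $T_l^2g=0$. As $l\nmid Np$, the operator $T_l$ is semisimple on this space, so $T_lg=0$. Hence $T_lg=a_l(f)g$ for every prime $l$, and $q$-expansions show that $g=a_1(g)f$. By Lemma \ref{ES},
\[\dim\bigl(V(f)\cap J_k^{cl}\bigr)=2.\]

It follows that $\dim X^{k+1}V(f)\geq2$. By Lemma \ref{restriction}, $\res$ embeds this space in $X^{k+1}J(x)$, which is a quotient of $J(x)/J(x)^{cl}$ by \eqref{killed}.
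\end{proof}

It remains to translate from $L$-packets to newforms. Let $\til\pi$ be the automorphic induction of $\theta$ to $\GL_2(\A)$. The packet $\Pi(\theta)$ consists of the constituents of $\til\pi|_{\SL_2(\A)}$, so twisting $\til\pi$ by a character does not change it. Let $S$ be the set of primes $l$ such that no member of $\Pi(\theta)_l$ has a non-zero $\SL_2(\Z_l)$-fixed vector. Ludwig's \textit{Hypothesis $(\star)$} has four parts:
\begin{enumerate}
\item $p\notin S$, and $\Pi(\theta)_p$ has one element;
\item at each prime of $S$ the local packet consists of two supercuspidal representations;
\item all primes of $S$ are odd;
\item $\Pi(\theta)_\infty$ is the pair of discrete series $D^\pm_{k+1}$ with cohomology in $\Sym^k$, for some $k\geq0$.
\end{enumerate}

\begin{lem}\label{dictionary}
Assume (1) and (4). Let $N$ be prime to $p$ and such that $\tau_f^{K^p(N)}\neq0$ for some $\tau_f\in\Pi(\theta)_f$. Then $\Pi(\theta)$ is the packet of a newform $f_\psi$ of weight $k+2$ with $N_\psi\mid N$. If $(\star)$ holds and all prime factors of $N$ lie in $S$, then $N$ is adapted to $\psi$.
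\end{lem}
\begin{proof}
The space of $\SL_2(\Z_p)K^p$-fixed vectors in $\til\pi_f$ is non-zero. The group $\GL_2(\Z_p)\mathbf K^p$ acts smoothly on it through the determinant, so it has an eigenvector there. After twisting $\til\pi$ by a Dirichlet character, this vector is fixed. By (4), $\til\pi$ is then, up to a power of $|\det|$, the representation of a newform of weight $k+2$ and level dividing $N$. As $\til\pi$ is induced from $F$, this newform is some $f_\psi$.

For the last claim put $R=\prod_{l\in S}l$. If $l\in S$, then $\til\pi_l$ is supercuspidal, so $l\mid N_\psi$ and $a_l(f_\psi)=0$. For a newform this happens only if $l^2\mid N_\psi$ and $\omega$ is defined modulo $N_\psi/l$ \cite[Theorem 4.6.17]{miyake}. Hence $R^2\mid N$ and $\omega$ is defined modulo $N/R$. Finally $D$ divides $N$, so it is odd by (3). It is therefore squarefree and divides $R$.
\end{proof}

\begin{thm}\label{mainthm}
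Let $p\geq5$ split in $F$, and let $\Pi(\theta)$ satisfy (1) and (4). Then for some tame level $K^p$ the point $x\in E(K^p,\mathfrak m)$ of critical slope defined by $\Pi(\theta)$ satisfies
\[\cM_{\xbar}/\cM^{cl}_{\xbar}\neq0.\]
Under Hypothesis $(\star)$, this holds for every level $K^p=K^p(\prod_{l\in S}l^{c_l})$ such that $\tau_f^{K^p}\neq0$ for some $\tau_f\in\Pi(\theta)_f$.
\end{thm}

Taking $c_l$ to be the conductor of $\Pi(\theta)_l$ gives \cite[Theorem 6.5]{ludwig}.

\begin{proof}
For the first assertion, apply Lemma \ref{dictionary} to the prime-to-$p$ part of the conductor of $\til\pi$. This gives $f_\psi$ with $p\nmid N_\psi$, and $N_\psi^2$ is adapted to $\psi$. For the second assertion, the same lemma gives $f_\psi$ for which $\prod_{l\in S}l^{c_l}$ is adapted. In both cases $J(x)\neq J(x)^{cl}$ by Proposition \ref{key}.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
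\item The bound $2$ in Proposition \ref{key} improves to $\varphi(R)$. Indeed, the argument applies to $f\otimes\chi$ for each character $\chi$ modulo $R$, with $\omega\chi^2$ in place of $\omega$, and all these forms give the same point $x$. At a split prime $l=\mathfrak l\overline{\mathfrak l}\nmid Np$ we have $a_l(f)\neq0$, since $\psi(\mathfrak l)$ and $\psi(\overline{\mathfrak l})$ generate different ideals. So the twists have $\varphi(R)/2$ distinct systems of eigenvalues at these primes. The corresponding spaces $X^{k+1}V(f\otimes\chi)$ are linearly independent, and $\res$ is injective on their sum by the proof of Lemma \ref{restriction}. Under $(\star)$ this gives $\prod_{l\in S}(l-1)$ non-classical dimensions, the number obtained in the proof in \cite{ludwig}.
\item The choice of the critical refinement enters only through the inequality $0<k+1<k_n+1$ in Proposition \ref{pairs}. For the ordinary refinement the slope is $0$, and nothing prevents $f_n$ from being equal to its twist.
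\end{enumerate}
\end{rem}

\end{document}
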